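# Linear systems and Cox rings of rational surfaces in positive anticanonical degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be any smooth projective rational surface, in any characteristic. We prove that a nef divisor $L$ is nonspecial if $-K\cdot L\ge1$, base point free if $-K\cdot L\ge2$, and normally generated if $-K\cdot L\ge3$. We then prove that, unless $X=\mathbb P^2$, the Cox ring has no minimal generator in an ample degree $D$ with $-K\cdot D\ge 2$. Neither result assumes anything about $-K$, and all bounds are sharp. As an application we determine the exact number of minimal generators, in every degree, of the Cox ring of every rational surface with $-K$ big.

## 1. Introduction

Let $X$ be a smooth projective rational surface over an algebraically closed field, with canonical class $K$ and Picard number $\rho$. Write $d(L)=-K\cdot L$. Let $\gamma(D)$ be the number of elements of degree $D$ in a minimal homogeneous generating set of the Cox ring $\bigoplus_D H^0(D)$, which need not be finitely generated. For $D\neq0$, this is the codimension in $H^0(D)$ of the span of the sections with reducible divisor. Throughout, "reducible" means "not integral" and "curve" means "integral curve".

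### Previous results

Harbourne [H1, H2] proved vanishing, freeness and normal generation for nef $L$ with $d(L)\ge1,2,3$ respectively, assuming that $-K$ is effective. On an arbitrary rational surface, Laface and Testa [LT] proved that a nef $L$ with $d(L)>0$ is semiample. Gallego and Purnaprajna [GP] proved vanishing and syzygy theorems assuming that $L$ is base point free.

Generators of Cox rings are known for del Pezzo surfaces [BP], many weak del Pezzo surfaces [D], and extremal Jacobian rational elliptic surfaces [AGL]. Artebani and Pérez Garbayo [AP] treat all $X$ with $-K$ nef and finitely generated Cox ring. Their list of possible generator degrees consists of negative curves, the Hilbert basis of the nef cone, and certain ample classes $E-\alpha K$ on Halphen surfaces. They partially determine which of these occur. For $-K$ big, Testa, Várilly-Alvarado and Velasco [TVV] proved finite generation, by an argument that does not identify the generators.

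### New results

**Theorem A.** *Let $L$ be nef on an arbitrary smooth projective rational surface.*

1. *If $d(L)\ge1$, then $h^1(L)=h^2(L)=0$.*
2. *If $d(L)\ge2$, then $|L|$ is base point free.*
3. *If $d(L)\ge3$, then $\bigoplus_{j\ge0}H^0(jL)$ is generated in degree one.*

In particular, let $L$ be an ample Cartier divisor on a log del Pezzo surface, in any characteristic. Pulling back to a resolution shows that $2L$ is free and $3L$ is very ample.

**Theorem B.** *Let $D$ be ample with $d(D)\ge2$ on an arbitrary smooth projective rational surface. Then $\gamma(D)=0$, unless $(X,D)=(\mathbb P^2,\mathcal O(1))$.*

The bounds in both theorems are sharp, as $-K$ shows on a Jacobian rational elliptic surface and on del Pezzo surfaces of degrees 1 and 2. Ampleness is needed in Theorem B: the Cox ring of $\mathbb F_e$ has a generator in a nef degree with $d=e+2$.

When $-K$ is big and $\rho\geq 3$, there are finitely many negative curves and the nef cone is rational polyhedral [TVV]. Let $\mathcal S$ be the finite set consisting of the negative curves and the Hilbert basis of the nef cone.

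**Theorem C.** *Suppose $-K$ is big and $\rho\ge3$, and let $D\ne0$.*

1. *If $D$ is not nef, then $\gamma(D)=1$ if $D$ is the class of a negative curve, and $\gamma(D)=0$ otherwise.*
2. *If $D$ is nef but not ample, choose any negative curve $\Gamma$ with $D\cdot\Gamma=0$. Then $\gamma(D)=0$ if $D$ is a sum of two or more elements of $\mathcal S\cap\Gamma^\perp$, repetitions allowed, and $\gamma(D)=1$ otherwise.*
3. *If $D$ is ample, then $\gamma(D)=0$, except that $\gamma(-K)=2$ on a del Pezzo surface of degree one.*

Thus all generator degrees lie in $\mathcal S$, and the number of generators in each degree is a numerical invariant. This covers the minimal resolutions of all log del Pezzo surfaces, of every index.

**Theorem D.** *Suppose $\rho\ge3$ and $|-K|$ contains an integral curve $C$.*

1. *If $d(D)\ge2$ and $\gamma(D)>0$, then $\gamma(D)=1$. Moreover $D$ is $-K$, or the fibre class of a conic bundle with one singular fibre, or $\pi^*\mathcal O(1)$ for a birational morphism $\pi:X\to\mathbb P^2$ that is an isomorphism outside one point of $\mathbb P^2$.*
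2. *Suppose $K^2=0$, and let $m\le\infty$ be the order of $\mathcal O_C(C)$. The nef classes with $d=1$ are the classes $E-\alpha K$, with $E$ a $(-1)$-curve and $\alpha\ge1$. Such a class has $\gamma=1$ if $\alpha<m$ and $\alpha\le E\cdot G$ for every $(-2)$-curve $G$. Otherwise it has $\gamma=0$.*

We do not treat relations, nor degrees with $d\le0$ on arbitrary rational surfaces.

Passing to subdivisors to test vanishing is the method of [CFHR]. Standard forms and comparison with points on a cubic follow Harbourne's work, and the Koszul sequence is used as in [AP]. The main new tools are Lemmas 3.2 and 5.1.

## 2. Standard facts

Put $n=\rho-1=9-K^2$. Riemann–Roch and adjunction give
$$\chi(L)=1+\tfrac12(L^2+d(L)),\qquad p(L):=1+\tfrac12(L^2-d(L))=\chi(K+L).$$
We write $x_B$ for a section defining an effective divisor $B$.

**(S1)** An effective class has $h^2=0$. For $B>0$ we have
$$h^2(K+B)=0,\quad h^0(K+B)=h^1(\mathcal O_B),\quad h^1(K+B)=h^1(-B)=h^0(\mathcal O_B)-1.$$
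The last number is zero if $B$ is reduced and connected. It is also zero if $B$ is nef and big, since $B$ is then numerically connected.

**(S2)** Let $\rho\ge3$, let $L$ be nef, and let $a$ be the minimum of $L\cdot E$ over all $(-1)$-curves $E$. Then $L+aK$ is nef. Indeed, all $K$-negative extremal rays in the cone theorem are spanned by $(-1)$-curves.

**(S3)** If $A$ is effective and $\Gamma$ is a curve with $A\cdot\Gamma<0$, then $\Gamma^2<0$, $h^0(A-\Gamma)=h^0(A)$ and $\chi(A-\Gamma)\ge\chi(A)$. Repeating this subtraction gives an effective nef class, the *nef reduction* of $A$.

**(S4)** A base point free class $N$ with $N^2=0$ and $d(N)>0$ is a multiple of the primitive fibre class $F$ of a conic bundle. The reduced singular fibres are nodal trees of negative smooth rational curves, with $n-1$ nodes in total.

**(S5)** Let $\mathfrak d$ consist of the members of $|L|$ through a finite, possibly empty, set. If $\mathfrak d$ has no fixed component and is not composed with a pencil, its general member is integral. Irreducibility is Bertini's theorem. If the general member were $a\Gamma$ with $a>1$, a sum of $a$ distinct such curves $\Gamma$ would be a reduced member. This is impossible because reducedness is an open condition.

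## 3. Linear systems

For divisors $L$ and $B$ put
$$f_L(B)=(L-K-B)\cdot B.$$
Then
$$f_L(B)=d(L)+(K+B)\cdot(L-B),\qquad 2\big(\chi(L)-\chi(L-B)\big)=L\cdot B+f_L(B).\tag{1}$$
Call $B>0$ *admissible* if $(K+B)\cdot\Gamma\ge0$ for every component $\Gamma$ of $B$. In Lemmas 3.1–3.4, $Q>0$ is a member of $|L|$.

**Lemma 3.1.** *If $h^1(L)\ne0$, there is $0<B\le Q$ such that $\mathcal O_B(K+B-L)$ has a section that does not vanish identically on any component of $B$. In particular $f_L(B)\le0$.*

*Proof.* The space $H^1(X,L)\cong H^1(Q,L)$ is dual to $H^0(Q,\mathcal O_Q(K))$. Take a nonzero section $\sigma$ of the latter. Let $Q'<Q$ be a maximal effective divisor, possibly zero, on which $\sigma$ vanishes, and put $B=Q-Q'$. Then $\sigma$ is a section of $\mathcal O_B(K-Q')$. If it vanished on a component $\Gamma$ of $B$, the original section would vanish on $Q'+\Gamma$. ∎

**Lemma 3.2.** *If $L$ is nef and $B\le Q$ is admissible, then $f_L(B)\ge d(L)$. If equality holds and $L$ is positive on all $(-1)$-curves, then $K+B$ is nef and effective.*

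*Proof.* Since $(K+B)\cdot B\ge0$, the class $K+B$ is effective. Suppose $(K+B)\cdot E<0$ for a curve $E$. Then $E^2<0$ and $E$ is not a component of $B$. Hence $E$ is a $(-1)$-curve disjoint from $B$.

Contract $E$ and push forward $L,Q,B$. Then $L$ stays nef, $B$ stays admissible, $f_L(B)$ is unchanged, and $d(L)$ increases by $L\cdot E\ge0$. After finitely many steps $K+B$ is nef. Since $L-B$ is effective, (1) gives both assertions. ∎

**Lemma 3.3.** *Let $L$ be nef and $0<B\le Q$. There is $0<B_0\le B$ with $f_L(B_0)\le f_L(B)$ such that $B_0$ is admissible or is a smooth rational curve. Consequently $f_L(B)\ge\min(d(L),2)$.*

*Proof.* Take $B_0\le B$ minimal among nonzero effective divisors with $f_L(B_0)\le f_L(B)$. If $B_0$ is integral, it is smooth rational or admissible. Otherwise, for each component $\Gamma$,
$$0>f_L(B_0)-f_L(B_0-\Gamma)=L\cdot\Gamma+(K+\Gamma)\cdot\Gamma-2(K+B_0)\cdot\Gamma .$$
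So $2(K+B_0)\cdot\Gamma>-2$, and $B_0$ is admissible. The last assertion follows from Lemma 3.2, since a smooth rational curve $\Gamma$ has $f_L(\Gamma)=L\cdot\Gamma+2$. ∎

**Proof of Theorem A.** (1) Since $(K-L)\cdot L<0$, we have $h^2(L)=0$. Hence $h^0(L)\ge\chi(L)\ge2$. Lemmas 3.1 and 3.3 give $h^1(L)=0$.

(2) Suppose $x$ is a base point. Let $\pi$ be its blow-up, with exceptional curve $E$, and put $\hat L=\pi^*L-E$. Then $h^0(\hat L)=\chi(L)>\chi(\hat L)$, so $h^1(\hat L)\ne0$. For $Q\in|L|$, Lemma 3.1 gives $0<\hat B\le\pi^*Q-E$ with $f_{\hat L}(\hat B)\le0$. Write $\hat B=\pi^*B-aE$ with $0\le B\le Q$. Then
$$f_{\hat L}(\hat B)=f_L(B)+a(a-2).$$
If $B>0$, this is at least $2-1$ by Lemma 3.3. If $B=0$, then $a<0$ and it is again positive. Both are contradictions.

(3) If $L^2=0$, use (S4). Otherwise (2) and (S5) give an integral $Z\in|L|$, and $\deg L|_Z\ge2p(Z)+1$. So $L|_Z$ is normally generated, by the Castelnuovo–Mumford theorem for integral curves [F]. By (1) and $h^1(\mathcal O_X)=0$, the section ring of $L|_Z$ is the quotient of that of $L$ by $x_Z$. The claim follows. ∎

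We need two complements.

**Lemma 3.4.** *Suppose $K^2<0$, and $L$ is nef and positive on all $(-1)$-curves. If $B\le Q$ is admissible and $f_L(B)=d(L)$, then one of the following holds:*

* *(i) $-K$ is effective;*
* *(ii) $K+L\sim jF$, with $F$ the fibre class of a conic bundle and $j\ge2$;*
* *(iii) $B=Q$ and $h^1(-K-L)=0$.*

*Proof.* Put $A=K+B$ and $B'=Q-B$. By Lemma 3.2 and (1), $A$ is nef and effective and $A\cdot B'=0$. The class $N=K+L=A+B'$ is nef by (S2). Every component $\Gamma$ of $B'$ has $B'\cdot\Gamma=N\cdot\Gamma\ge0$, so $B'$ is nef.

If $A=0$, we have (i). If $A^2>0$, the Hodge index theorem gives $B'=0$, and (S1) gives (iii).

Otherwise $A$, $B'$ and $N\neq0$ are proportional and $N^2=0$. Hence $d(N)=L\cdot N\ge0$. If this number were zero, then $L$ and $K$ would be proportional to $N$, contradicting $K^2<0$. So $d(N)$ is positive and even. By Theorem A and (S4), $N\sim jF$. If $j=1$, then $A=F$ and $B'=0$, giving (iii). ∎

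**Lemma 3.5.** *If $D$ is ample and $d(D)\ge2$, each fibre of the morphism $\varphi$ defined by $|D|$ has at most two points.*

*Proof.* Suppose three distinct points $y_1,y_2,y_3$ have the same image. The members of $|D|$ through them form a system $\mathfrak d$ with finite base locus and dimension $\chi(D)-2\ge D^2/2$.

If $\mathfrak d$ were composed with a pencil of class $G$, we would have $D\sim jG$, $G^2\ge3$ and $\dim\mathfrak d\le j$. This is impossible, so $\mathfrak d$ has an integral member $Z$.

Let $\mathcal F\subset\mathcal O_Z(D)$ be the subsheaf of sections vanishing at the $y_i$. The restriction $H^0(D)\to H^0(Z,D)$ is onto and $h^1(Z,D)=0$. Therefore $h^1(\mathcal F)=2$. By duality, the torsion-free rank one sheaf $\mathcal G=\mathcal Hom(\mathcal F,\omega_Z)$ satisfies
$$h^0(\mathcal G)=2,\qquad \chi(\mathcal G)=\chi(\mathcal O_Z)+3-d(D)\le\chi(\mathcal O_Z)+1.$$
A section vanishing at a smooth point $y$ gives an injection $\mathcal O_Z(y)\to\mathcal G$, which must be an isomorphism. Thus $h^0(\mathcal O_Z(y))=2$ and $Z\cong\mathbb P^1$. But then $\varphi$ embeds $Z$, a contradiction. ∎

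## 4. Preparations for Theorem B

Let $n\ge3$, and let $X=X_n\to\dots\to X_1=\mathbb F_e$ be a sequence of point blow-ups. For $j\ge3$, let $E_j$ be the total transform of the exceptional curve of $X_j\to X_{j-1}$. Let $F,\sigma$ be the fibre and minimal section of $\mathbb F_e$, and $E$ the exceptional class of $X_2\to X_1$. Define $H,E_1,E_2$ as follows.

* If $e$ is odd, put $E_1=\sigma+\frac{e-1}2F$, $H=E_1+F$ and $E_2=E$.
* If $e$ is even, put $F'=\sigma+\frac e2F$, $H=F+F'-E$, $E_1=F'-E$ and $E_2=F-E$.

Then $H,E_1,\dots,E_n$ is an orthogonal basis of $\operatorname{Pic}X$, with $H^2=1$, $E_j^2=-1$ and $K=-3H+\sum E_j$. We call it a *marking*. Put
$$\omega_0=H,\quad\omega_1=H-E_1=F,\quad\omega_2=2H-E_1-E_2,\quad\omega_i=3H-E_1-\dots-E_i\ \ (i\ge3).$$
For $i\ge3$ we have $d(\omega_i)=9-i$ and $\chi(\omega_i)=10-i$. For $i\le j$ and $j\ge3$ we have $\omega_i\cdot\omega_j=d(\omega_i)$. Since $\omega_1$ is nef, Serre duality gives:
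$$\text{if }\chi(A)\ge1\text{ and }A\cdot\omega_1\ge0,\text{ then }A\text{ is effective.}\tag{2}$$

**Lemma 4.1.** *Every nef $L$ equals $\sum a_i\omega_i$, with integers $a_i\ge0$, for some marking. If $L$ is ample, then $a_n\ge1$.*

*Proof.* By (S2), $L+a_nK$ is the pull-back of a nef class under the contraction of a $(-1)$-curve of minimal $L$-degree $a_n$. Iterating, $L$ is a nonnegative integral combination of the $-K_{X_i}$, for $i\ge2$, and a nef class on $\mathbb F_e$.

We have $-K_{X_2}=\omega_0+\omega_2$. The nef monoid of $\mathbb F_e$ is generated by $\omega_1$ and $\sigma+eF$. The latter is $\omega_0+\frac{e-1}2\omega_1$ for odd $e$, and $\omega_2+(\frac e2-1)\omega_1$ for even $e\ge2$. For $e=0$, take $F$ to be the ruling with the larger coefficient. ∎

If $\rho\le3$, then $X$ is toric and its Cox ring is generated by the boundary curves. None of these is ample unless $X=\mathbb P^2$. This proves Theorem B in that case.

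**Setting for §§5–6.** Let $n\ge3$ and let $D$ be ample with $d=d(D)\ge2$. Suppose, for a contradiction, that a nonzero functional $\lambda$ on $H^0(D)$ kills every section with reducible divisor. We view $\lambda$ as a point of the projective space to which $\varphi$ maps.

By (S2), $K+D$ is nef, so $p(D)\ge1$. Hence $|D|$ contains no smooth rational curve. By ampleness, it contains no curve that is disjoint from another curve.

If $\Gamma_1\ne\Gamma_2$ are curves with $h^1(D-\Gamma_1-\Gamma_2)=0$, the Koszul sequence shows that $\sum x_{\Gamma_i}H^0(D-\Gamma_i)$ is the space of sections vanishing on the scheme $\Gamma_1\cap\Gamma_2$. This gives:

**(★)** *If $h^1(D-\Gamma_1-\Gamma_2)=0$, then $\Gamma_1$ and $\Gamma_2$ meet. If moreover they are smooth rational and $\Gamma_1\cdot\Gamma_2=1$, then $\lambda=\varphi(\Gamma_1\cap\Gamma_2)$.*

## 5. Theorem B when $-K$ is not effective

Here $n\ge10$, by Riemann–Roch. In this section "degree" means intersection number with $D$.

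A *line* is a curve of degree one. It is mapped isomorphically onto a line by $\varphi$, and its image contains $\lambda$. By Lemma 3.5, **there are no three pairwise disjoint lines**.

A conic bundle of degree at most 3 would have at least five singular fibres, each containing a line. So **every conic bundle has degree at least 4**. This excludes case (ii) of Lemma 3.4 for $L=D$, which would give $D\cdot F=2$. Lemmas 3.2–3.4 therefore give
$$f_D(B)\ge3\quad\text{whenever }0<B<Q\in|D|.\tag{3}$$

Define two invariants:

* $c$ is the least degree of an effective class with $\chi\ge2$;
* $s$ is the least degree of a sum of two disjoint curves.

**Lemma 5.1.** *Let $A$ be effective with $\chi(A)\ge2$ and $D\cdot A<2c$. Then*
$$\chi(A)\le D\cdot A-c+2.$$
*If equality holds, then $D\cdot A=c$, and $A$ is $\omega_1$ or $\omega_8$ for some marking.*

*Proof.* A nontrivial nef reduction strictly increases $\chi(A)-D\cdot A$. So we may assume that $A$ is nef, and write it as in Lemma 4.1.

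Each $\omega_i$ with $i\le8$ has degree at least $c$. For $2\le i\le5$ the degree is at least $2c$, because $\chi(\omega_i-\omega_1)\ge2$. Thus
$$A=\omega+T,\qquad\omega\in\{0,\omega_0,\omega_1,\omega_6,\omega_7,\omega_8\},\qquad T=\textstyle\sum_k\omega_{i_k}\ \text{ with all } i_k\ge9 .$$
Any two summands of $T$ have nonpositive product, so
$$\chi(A)\le\chi(\omega)+\textstyle\sum_k\big(d(\omega)+9-i_k\big).$$
In particular $\omega\ne0$. Also $d(\omega)\le3$, and for $i\geq 9$,
$$D\cdot\omega_i=d+\textstyle\sum_{j>i}D\cdot E_j\ge12-i .$$
Hence $\chi(A)-D\cdot A\le\chi(\omega)-D\cdot\omega$. The inequality is strict if $T\ne0$ and $d(\omega)\le2$. This settles the cases $\omega=\omega_1,\omega_8$.

Let $\omega=\omega_0$ or $\omega_7$, so that $\chi(\omega)=3$. For $j=8,9,10$, the class $\omega-E_j$ is effective with $\chi=2$. The divisors $E_8,E_9,E_{10}$ cannot all have degree one, as they would be disjoint lines. So $D\cdot\omega\ge c+2$. Finally, $\chi(\omega_6)=4$ and $D\cdot\omega_6>D\cdot\omega_7\ge c+2$. In these three cases the asserted inequality is strict. ∎

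Apply this to the nonzero nef class $K+D$. It has degree $2p(D)-2$ and $\chi=p(D)\ge2$. Either its degree is at least $2c$ or the lemma applies, and in both cases $p(D)\ge c$. Therefore
$$\chi(D)\ge c+2,\qquad D^2\ge2c.\tag{4}$$

**Proposition 5.2.** *Let $P$ be either a sum of two disjoint curves with $D\cdot P=s\le c-1$, or a fibre of a conic bundle with $D\cdot P=c$. Then $h^1(D-P)=0$.*

*Proof.* Put $L=D-P$ and
$$t=\chi(D)-\chi(L)=D\cdot P+1-p(P).$$
In the first case $p(P)\ge-1$, and in the second $p(P)=0$. So $t\le c+1$. By (4), $\chi(L)\ge1$ and $D\cdot(K-L)<0$, so $h^2(L)=0$.

Suppose $h^1(L)>0$. Then $h^0(L)\ge2$, so the nef reduction $M=L-\Phi$ is nonzero. Put $B=P+\Phi$, so that $D=B+M$. By (S3),
$$u:=\chi(D)-\chi(M)=D\cdot B+1-p(B)\le t .$$
By (1) and (3), $D\cdot B\le2u-3<2c$.

*Step 1: $u=t$.* Suppose $u<t$. Then $p(B)\ge D\cdot B+1-c$. If $p(B)\ge2$, Lemma 5.1 applied to $K+B$ gives $p(B)\le D\cdot B-c$, a contradiction. So $p(B)\le1$.

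Now $u<t$ says that $0<D\cdot\Phi<p(B)-p(P)\le2$. Thus $\Phi$ is a line, $p(B)=1$, and $P=\Gamma_1+\Gamma_2$ with $\Gamma_1,\Gamma_2$ disjoint smooth rational curves. It follows that $P\cdot\Phi=3$. The $\Gamma_i$ have degree less than $c$, so they have negative square and differ from $\Phi$. Say $\Gamma_1\cdot\Phi\ge2$.

The class $V=K+\Gamma_1+\Phi$ has $\chi(V)=\Gamma_1\cdot\Phi-1$, so it is effective. It is nonzero because $-K$ is not effective. Its degree is at most $D\cdot\Gamma_1-1<c$, which forces $\Gamma_1\cdot\Phi=2$.

Since $h^0(K)=0$, a nonzero section of $V$ has nonzero restriction to the connected reduced divisor $\Gamma_1+\Phi$. As $V\cdot\Gamma_1=V\cdot\Phi=0$, it vanishes nowhere there. So $\Phi$ and a component of its zero divisor are disjoint, with total degree at most $D\cdot\Gamma_1<s$. This is a contradiction.

*Step 2: the shape of $B$.* Now $h^1(M)=h^1(L)>0$. Theorem A gives $d(M)\le0$, so $d(B)\ge d\ge2$. Therefore
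$$\chi(B)=p(B)+d(B)\ge D\cdot B-c+2.\tag{5}$$
If $\chi(B)\ge2$, Lemma 5.1 shows that $B$ is the fibre class of a conic bundle of degree $c$.

If $\chi(B)\le1$, then $p(P)+D\cdot\Phi=p(B)\le-1$. This forces $B=P$, $p(B)=-1$ and $d(B)=2$. Hence $\chi(B)=1$ and $B^2=-2$.

In both cases $d(B)=2$ and $d(M)=0$. The number $\mu=M\cdot B$ equals $c$ in the first case and $s+2$ in the second. So
$$4\le\mu\le c+1,\qquad D\cdot B+\mu\le2c.\tag{6}$$

*Step 3: $M$ is positive on all $(-1)$-curves.* Suppose $M\cdot E=0$ for such a curve, and put $k=D\cdot E=B\cdot E\ge1$. We claim that $k<\mu$.

If $M^2=0$, note that $M-E$ is effective and nonzero, because $h^0(M)\ge2$. Hence $k<D\cdot M=\mu$. Otherwise $M^2\ge2$ by parity. The Hodge index theorem for $M$ and $B+kE$ then gives $2(k^2-2)\le\mu^2$. Since $\mu\ge4$, again $k<\mu$.

By (6), $D\cdot(B+E)<2c$. Also $\chi(B+E)=\chi(B)+k\ge2$. By (5), equality holds in Lemma 5.1 for $B+E$. This is impossible, because $d(B+E)=3$.

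*Step 4.* Apply Lemma 3.1 to some $Q\in|M|$. The resulting divisor $B_1$ is admissible, and $f_M(B_1)=0$ by Lemma 3.2. So Lemma 3.4 applies, and its case (i) is excluded.

In case (iii), the section of $\mathcal O_Q(K)$ given by Lemma 3.1 vanishes nowhere, since $K\cdot Q=0$. Thus $\mathcal O_Q(-K)$ is trivial. As $h^1(-K-M)=0$, the class $-K$ is effective, a contradiction.

In case (ii), $K+M\sim jF$ with $j\ge2$, so $M\cdot F=2$. Then $r=B\cdot F=D\cdot F-2$ is at least $\max(2,c-2)$. Hence $\mu=jr+2\ge c+2$, contradicting (6). ∎

By Proposition 5.2 and (★), we must have $s\ge c$. By Lemma 5.1, $c$ is the degree of $\omega_8$ or $\omega_1$ in some marking.

Suppose $c=D\cdot\omega_8=d+\sum_{j\ge9}D\cdot E_j$. Two disjoint curves contracted by $X\to X_8$ would have total degree less than $c$, so there are none. The dual graph of the contracted curves is a forest. Hence $n=10$ and $E_9>E_{10}$. A member of $|\omega_9|$ exists by (2), and it is disjoint from $E_{10}$ because $-K$ is not effective. Then $s\le D\cdot(\omega_9+E_{10})<c$, a contradiction.

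So $c$ is the degree of a conic bundle. A fibre with at least three components would contain two disjoint curves of total degree less than $c$. Hence there are $n-1\ge9$ singular fibres, each a sum of two $(-1)$-curves. By Proposition 5.2 and (★), all their nodes map to $\lambda$. This contradicts Lemma 3.5.

## 6. Theorem B when $-K$ is effective

Let $C\in|-K|$. It is connected, and by (S1) every $0<P<C$ has $h^1(\mathcal O_P)=0$.

**Step 1: if $C$ has at least three distinct components, it is the sum of three curves through a point $x$. Moreover $\varphi$ is an embedding and $\lambda=\varphi(x)$.**

Here $d=D\cdot C\ge3$, so $\varphi$ is an embedding by Theorem A. Let $P=\Gamma_1+\Gamma_2$ be the sum of two distinct components that meet. They are smooth rational with $\Gamma_1\cdot\Gamma_2=1$. Put $R=C-P$. By (S1),
$$h^0(\mathcal O_R)=1+h^1(K+P)=1 .$$
Multiplication by a general section of $D$ embeds $H^0(R,-D)$ in the constants that vanish somewhere. So $H^0(R,-D)=0$, and dually $H^1(\omega_R(D))=0$. The sequence
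$$0\to\mathcal O(K+D)\to\mathcal O(D-P)\to\omega_R(D)\to0$$
gives $h^1(D-P)=0$.

By (★), all intersection points of components of $C$ equal a single point $x$, with $\varphi(x)=\lambda$. So all components pass through $x$. The sum of three of them has $p=1$, and therefore equals $C$.

**Step 2: $n\ge7$.** If $n\le6$, then $\chi(-K-\omega_1)=7-n\ge1$. So each singular fibre of $|\omega_1|$ lies in an anticanonical divisor, which also has a horizontal component. By Step 1, the $n-1\ge2$ nodes of the singular fibres all coincide. This is absurd.

**Step 3: choice of $C$.** Choose $C$ with as many distinct components as possible. We claim that it is reduced.

Since $K$ is primitive, Step 1 leaves only the case $C=aC_1+bC_2$ with $1\le a\le b$ and $b\ge2$. Here the $C_i$ are smooth rational and $C_1\cdot C_2=1$. Adjunction gives $(b-1)C_2^2=2-a$, which forces $C_2^2\ge0$. So $|C_2|$ is base point free. Moving one copy of $C_2$ increases the number of components, a contradiction.

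Thus $C$ is reduced, with at most three components. If $D=-K$, then $\chi(-K-E_n)=K^2-1\ge1$, so $C$ is reducible. In every case, therefore, $\lambda$ kills $x_CH^0(D+K)$. Since $h^1(D+K)=0$, it is a functional on $H^0(C,D)$.

Fix a marking for $D$ as in Lemma 4.1. Each centre of blowing up has multiplicity one or two on the image of $C$. Multiplicity two creates a component of $C$, so it occurs at most twice. Hence at least three indices $j\ge3$ have multiplicity one. For each of them, $E_j$ shares no component with $C$ and meets it transversally at one smooth point $q_j$. If $q_j=q_k$ with $j<k$, then $E_j-E_k$ is effective, nonzero and disjoint from $C$.

**Step 4: let $P$ be one of these divisors $E_j$ or $E_j-E_k$, and put $L=D-P$. Then $H^0(L)\to H^0(C,L)$ is onto.**

First suppose that $(n,D)$ is $(7,-K)$ or $(8,-2K)$. Then $X$ is del Pezzo, $P=E_j$, and $L$ is the class of a $(-1)$-curve. So $h^1(K+L)=0$, which suffices.

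In all other cases, $d\ge2$ and $a_n\ge1$ allow us to write
$$D=U+\omega_n+W,\qquad U\in\{\omega_0,\dots,\omega_7,2\omega_8\},$$
with $W$ a nonnegative combination of the $\omega_i$. If $U=2\omega_8$ and $j>8$, move one copy of $\omega_8$ from $U$ to $W$.

We obtain numerical information about $L$ from an auxiliary surface. Let $X'$ be the blow-up of the complex plane at $n$ very general points of a smooth cubic, with strict transform $C'$. Identify $\operatorname{Pic}X'$ with $\operatorname{Pic}X$ by the marking. The restriction $\operatorname{Pic}X'\to\operatorname{Pic}C'$ is injective, so every negative curve other than $C'$ is a $(-1)$-curve.

On $X'$, each $\omega_i$ is effective and nonnegative on $(-1)$-curves. Indeed, $\omega_0,\omega_1,\omega_2$ are nef, and $\omega_i=C'+\sum_{l>i}E_l$ for $i\ge3$.

Also, $U-E_j$ is a sum of distinct $(-1)$-curves and possibly $C'$. Writing $\ell_i=H-E_i-E_j$, the decompositions are as follows.

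| $U$ | $U-E_j$ |
|---|---|
| $\omega_0$ | $\ell_1+E_1$ |
| $\omega_1$ | $\ell_1$ |
| $\omega_2$ | $\ell_1+\ell_2+E_j$ |
| $\omega_i$, $3\le i<j$ | $C'+\sum_{l>i,\ l\ne j}E_l$ |
| $\omega_i$, $j\le i\le7$ | $(\omega_7-E_j)+E_{i+1}+\dots+E_7$ |
| $2\omega_8$, $j\le8$ | the $(-1)$-curve $2\omega_8-E_j$ |

So $U-E_j$ has intersection at least $-1$ with every $(-1)$-curve. Hence $D-E_j$ is nonnegative on all of them. The same holds for $D-E_j+E_k$, whose intersection with $E_k$ is $D\cdot E_k-1\ge0$.

Since $L-C'$ is effective and $L\cdot C'\ge1$, the class $L$ is nef on $X'$, and $L^2\ge L\cdot C'>0$. Applying (2) on both surfaces, we find that $L$ is effective on $X$ and satisfies
$$L\cdot E\ge0\ \text{ for every effective class $E$ on $X$ with }E^2=K\cdot E=-1.\tag{7}$$

Return to $X$ and perform the nef reduction of $L$. Since $P\cdot C\le1$, the class $L$ is nonnegative on the components of $C$. By (7) and adjunction, a curve $G$ with $L\cdot G<0$ must be a $(-2)$-curve disjoint from $C$.

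Subtracting $G$ preserves (7). This is clear for classes $E$ with $E\cdot G\le0$. If $a=E\cdot G>0$, then $E+aG$ is another class as in (7), and
$$(L-G)\cdot E\ge L\cdot(E+aG)\ge0 .$$
By induction, the nef reduction $M$ differs from $L$ by curves disjoint from $C$. Then $d(M)=d(L)$, so $M^2\ge L^2>0$ by (S3). Thus $h^1(K+M)=0$, which proves Step 4.

**Conclusion.** By Step 4, $\lambda$ kills $x_PH^0(C,D-P)$. For $P=E_j-E_k$, this gives $\lambda=0$. Hence the points $q_j$ are distinct. For $P=E_j$, it gives $\lambda=\varphi(q_j)$. There are at least three such points, contradicting Lemma 3.5. Theorem B is proved. ∎

## 7. Proof of Theorem C

We first record an observation valid on every $X$, used in a similar form in [AP]. Let $D\ne0$ be nef and let $\Gamma$ be a negative curve with $D\cdot\Gamma=0$. Then $x_\Gamma H^0(D-\Gamma)$ has codimension at most one in $H^0(D)$. This gives:

**(†)** *We have $\gamma(D)\le1$. Equality holds exactly when $|D|$ has members not containing $\Gamma$ and all such members are integral.*

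For the rest of this section $-K$ is big. So every nonzero nef class has $d\ge1$.

**Lemma 7.1.** *Every nef class is effective and has no fixed component.*

*Proof.* Let $L\ne0$ be nef. By Theorem A, $h^0(L)=\chi(L)\ge2$. Let $\Phi$ be its fixed part. Then $L-\Phi$ is nef and nonzero, so Theorem A gives $\chi(L-\Phi)=\chi(L)$. By (1), $L\cdot\Phi+f_L(\Phi)=0$. Lemma 3.3 forces $\Phi=0$. ∎

**Lemma 7.2.** *If $D$ is ample and $d(D)=1$, then $D=-K$.*

*Proof.* If $K^2\ge1$, this follows from the Hodge index theorem. If $K^2=0$, then $-K$ is effective with $D\cdot(-K)=1$. It is then an integral curve of square zero, which is not big. So suppose $K^2\le-1$.

Let $-K=\Pi+N$ be the Zariski decomposition, with $N=\sum a_i\Gamma_i$. Put $\varepsilon=D\cdot\Pi>0$. Then
$$\textstyle\sum a_i\le1-\varepsilon,\qquad K\cdot N=\Pi^2-K^2>1 .$$
Since $\Pi\cdot(K+N_{\rm red})<0$, (S1) shows that $N_{\rm red}$ is a nodal forest of smooth rational curves. Put $k_i=-\Gamma_i^2$. The equation $\Pi\cdot\Gamma_i=0$ reads
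$$k_ia_i=k_i-2+\sum_{j\ne i,\ \Gamma_j\cap\Gamma_i\ne\emptyset}a_j .$$
Hence all $k_i\ge2$. By negative definiteness, each connected component contains a curve with $k_i\ge3$, and such a curve has $a_i\ge\frac13$. Since $\sum a_i(k_i-2)=K\cdot N>\sum a_i$, we may assume $k_1\ge4$. Then $a_1\ge\frac12$.

Suppose $\Gamma_1$ meets $\Gamma_2$. If $k_2\ge3$, then $a_2\ge\frac12$, which is too large. So $k_2=2$ and $a_2\ge a_1/2$, giving $a_1\ge(2k_1-4)/(2k_1-1)$. As $a_1+a_2<1$, we get $k_1=4$, $a_1\ge\frac47$ and $a_2\ge\frac27$. Any further curves would contribute at least $\frac17$ to $\sum a_i$. Thus $N=\frac47\Gamma_1+\frac27\Gamma_2$.

Suppose instead that $\Gamma_1$ is isolated. The other coefficients sum to less than $\frac12$, so the rest of $N$ is empty or a single $(-3)$-curve. Thus $N$ is one of
$$\tfrac{k-2}k\Gamma_1\ \ (k\ge5),\qquad\tfrac12\Gamma_1+\tfrac13\Gamma_2,\qquad\tfrac35\Gamma_1+\tfrac13\Gamma_2 .$$

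In these four cases take $r=7,k,6,15$ respectively. Then $r\ge5$, the divisor $rN$ is integral, and $\varepsilon\le2/r$. Since $\Pi^2=-K\cdot\Pi$ is a positive element of $\frac1r\mathbb Z$, the Hodge index theorem gives
$$1/r\le D^2\,\Pi^2\le\varepsilon^2\le4/r^2 .$$
This contradicts $r\ge5$. ∎

**Proof of Theorem C.** An effective class that is not nef has a negative curve as a fixed component. This gives (1).

In (2), the curve $\Gamma$ exists by Nakai's criterion if $D$ is big, and by Theorem A and (S4) otherwise. Suppose a reducible member of $|D|$ does not contain $\Gamma$. Each of its components is orthogonal to $\Gamma$, and is negative or nef. So $D$ is a sum of at least two elements of $\mathcal S\cap\Gamma^\perp$. Conversely, by Lemma 7.1, any such sum yields a reducible member not containing $\Gamma$. Since $\Gamma$ is not fixed in $|D|$, (†) gives (2).

Part (3) follows from Theorem B and Lemma 7.2, since all anticanonical divisors on a del Pezzo surface of degree one are integral. ∎

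## 8. Proof of Theorem D

(1) The class $D$ contains a curve and has $d(D)\ge2$, so it is nef. If $D^2=0$, it is the fibre class of a conic bundle. Two singular fibres would span $H^0(D)$, so there is exactly one, and $\gamma(D)=1$.

If $D$ is big, successively contract the $(-1)$-curves orthogonal to it. This gives $\pi:X\to Y$ with $D=\pi^*D_Y$ and $\gamma(D_Y)>0$. All centres of $\pi$ lie on the integral anticanonical curve $C_Y=\pi(C)$.

If $D_Y$ is ample, Theorem B gives $(Y,D_Y)=(\mathbb P^2,\mathcal O(1))$. The reducible members of $|D|$ come from lines through a centre. So there is exactly one centre in $\mathbb P^2$, and $\gamma(D)=1$.

Otherwise $D_Y$ is orthogonal to a $(-2)$-curve $\Gamma$ disjoint from $C_Y$. By (†), it suffices to find a reducible member of $|D|$ not containing $\Gamma$, unless $D=-K$.

* If $Y=\mathbb F_2$, pull back a member of $|D_Y|$ that misses $\Gamma$ and passes through a centre.
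* If $\rho(Y)\ge3$, then $A=K_Y+D_Y$ is nef. It has a member not containing $\Gamma$, by Theorem A if $K_Y^2\le0$ and by Lemma 7.1 if $K_Y^2>0$. Add $C_Y$ and pull back. The result is reducible unless $A=0$ and $X=Y$, that is, unless $D=-K$.

(2) By Lemma 4.1, a nef class with $d=1$ has the form $\omega_8+a_9\omega_9=E-\alpha K$ with $\alpha\ge1$. Conversely, each such class $D$ is nef and big. Hence $H^0(D)$ maps onto the one-dimensional space $H^0(C,D)$. So $\gamma(D)\le1$, and $\gamma(D)=0$ exactly when some reducible member does not contain $C$.

Such a member is $Q_1+Q_0$, where $Q_1$ is a curve with $d(Q_1)=1$ and $Q_0>0$ is disjoint from $C$. The inequality $Q_1^2\ge-1$ gives
$$2\alpha\ge2E\cdot Q_0-Q_0^2 .$$
If $Q_0^2=0$, then $Q_0\sim-jK$ with $\mathcal O_C(jC)$ trivial, so $\alpha\ge m$. If $Q_0^2<0$, then $Q_0$ contains a $(-2)$-curve $G$, and $\alpha>E\cdot G$.

Conversely, suppose $\alpha\ge m$. Restricting to $C$ successively gives $h^1(-(m-1)K)=0$. So $|-mK|$ has a member disjoint from $C$. Add to it a member of $|E-(\alpha-m)K|$ not containing $C$.

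Finally suppose $\alpha>E\cdot G$. Then $\chi(D-G)\ge1$, and $h^2(D-G)=0$ because $-K$ is nef. So $D-G$ is effective. Subtract $(-2)$-curves as in (S3), until we reach an effective class $L$ that is nonnegative on all of them. We have $d(L)=1$ and $L^2\ge-1$.

If $L$ is not nef, then $L\cdot E'<0$ for some $(-1)$-curve $E'$. The class $R=L-E'$ lies in $K^\perp$, and $E'\cdot R\le0$. From
$$-1\le L^2=-1+2E'\cdot R+R^2$$
we get $R^2=E'\cdot R=0$, and hence $R=0$. So $L$ is nef or is a $(-1)$-curve. In either case it has a member not containing $C$. Adding back the $(-2)$-curves gives the required reducible member of $|D|$. ∎

**Example 1.** Blow up nine very general points of the complex plane. A minimal generating set of the Cox ring consists of the cubic and one section in each degree $E-\alpha K$, for all $(-1)$-curves $E$ and all $\alpha\ge0$.

**Example 2.** The ample candidates of [AP] do occur when the Cox ring is finitely generated. Fix $\alpha\ge2$, and take a complex Halphen surface of index $m\ge30\alpha$ with a fibre of type $II^*$. Let $G_0,\dots,G_8$ be its components, with $G_0$ of multiplicity one.

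The curves $G_1,\dots,G_8$ span a unimodular lattice. So there is a class $E$ with $d(E)=1$ and $E\cdot G_i=\alpha$ for $i\ge1$. Adding a multiple of $K$, we may take $E^2=-1$. Then $E\cdot G_0=m-29\alpha\ge\alpha$. By the last argument above, $E$ is a $(-1)$-curve. The class $E-\alpha K$ is ample, and Theorem D gives $\gamma(E-\alpha K)=1$.

## References

* [AGL] M. Artebani, A. Garbagnati, A. Laface, *Cox rings of extremal rational elliptic surfaces*, Trans. Amer. Math. Soc. 368 (2016), 1735–1757.
* [AP] M. Artebani, S. Pérez Garbayo, *Cox rings of nef anticanonical rational surfaces*, arXiv:2403.09945.
* [BP] V. Batyrev, O. Popov, *The Cox ring of a del Pezzo surface*, arXiv:math/0309111.
* [CFHR] F. Catanese, M. Franciosi, K. Hulek, M. Reid, *Embeddings of curves and surfaces*, Nagoya Math. J. 154 (1999), 185–220.
* [D] U. Derenthal, *Singular del Pezzo surfaces whose universal torsors are hypersurfaces*, Proc. London Math. Soc. 108 (2014), 638–681.
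* [F] T. Fujita, *Defining equations for certain types of polarized varieties*, in Complex Analysis and Algebraic Geometry, Iwanami, 1977, 165–173.
* [GP] F. J. Gallego, B. P. Purnaprajna, *Some results on rational surfaces and Fano varieties*, arXiv:math/0001107.
* [H1] B. Harbourne, *Anticanonical rational surfaces*, Trans. Amer. Math. Soc. 349 (1997), 1191–1208.
* [H2] B. Harbourne, *Birational morphisms of rational surfaces*, J. Algebra 190 (1997), 145–162.
* [LT] A. Laface, D. Testa, *Nef and semiample divisors on rational surfaces*, arXiv:1104.4270.
* [TVV] D. Testa, A. Várilly-Alvarado, M. Velasco, *Big rational surfaces*, arXiv:0901.1094.
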